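\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
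\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\mA}{\mathcal A}
\newcommand{\mF}{\mathcal F}
\newcommand{\mO}{\mathcal O}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Gevrey continuity of Bessel and Shalika functionals]{Gevrey continuity of Bessel and Shalika functionals and a reciprocity theorem for Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a real reductive group, $Q=LU$ a parabolic subgroup, and $H=SU$ with $S$ a reductive spherical subgroup of $L$. We show that every $\fh$-finite linear functional on a Harish-Chandra module is continuous on the Gevrey vectors of some order $s>1$. This extends the theorem of Goodman and Wallach on Whittaker functionals to Bessel, Shalika and other mixed models. The main step is a Frobenius reciprocity theorem, valid in all cohomological degrees, for the space of real analytic sections of a homogeneous bundle on $H\bs G$.
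\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The setting}\label{setting}
Let $G$ be the group of real points of a connected reductive group $\bG$. Fix a Cartan involution $\theta$, and put $K=G^\theta$. Let $\bQ=\bL\bU$ be a real parabolic subgroup, with $\bL=\bQ\cap\theta(\bQ)$. Let $\bS\subset\bL$ be a connected $\theta$-stable algebraic subgroup defined over $\bR$. We assume that $\bS$ is spherical in $\bL$, that is, it has an open orbit on the complex flag variety of $\bL$. Write $\bH=\bS\bU$, let $H$ be the identity component of $\bH\cap G$, and put $K_H=K\cap H$. Gothic letters denote complex Lie algebras.

The cases to keep in mind are the following. Each comes with a non-trivial character $\psi$ of $\fu$ fixed by $\bS$.
\[
\begin{array}{llll}
\text{model}&\bG&\bL&\bS\\ \hline
\text{Whittaker}&\text{quasi-split}&\text{a torus}&1\\
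\text{Bessel}&SO_{m+2r+1}\times SO_m&GL_1^r\times SO_{m+1}\times SO_m&SO_m\\
\text{Siegel--Bessel}&Sp_{2m}&GL_m&SO_m\\
\text{Shalika}&GL_{2m}&GL_m\times GL_m&GL_m\\
\text{Ginzburg--Rallis}&GL_6&GL_2\times GL_2\times GL_2&GL_2
\end{array}
\]
The Bessel models of unitary and general linear groups are covered as well.

A linear functional $\eta$ on a Harish-Chandra $(\fg,K)$-module $V$ is called \textbf{$\fh$-finite} if it generates a finite-dimensional $\fh$-submodule of the full dual $V^*$. For example, $\eta$ may transform under $\fh$ by $\psi$.

For an irreducible representation $\tau$ of $K$, we write $V_\tau$ for the isotypic component and $|\tau|^2\ge0$ for the eigenvalue of the Laplacian of $K$ on $\tau$.

\subsection{Main result}
The automatic continuity problem asks to which completions of $V$ such a functional extends. In the presence of $\psi$, the smooth completion is too large. Already for a spherical principal series of $SL_2(\bR)$, the algebraic Whittaker functionals form a plane, and those continuous on smooth vectors form a line (see \cite{Ko}). Goodman and Wallach \cite{GW} found the correct statement for Whittaker functionals on quasi-split groups: all of them are continuous on Gevrey vectors. We prove that this holds for all the models above.

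\begin{thm}\label{main}
Let $V$ be a Harish-Chandra module, with the norm $\|\cdot\|$ of a Banach globalization. For every $\fh$-finite functional $\eta$ on $V$ there exist $0<\alpha<1$ and $C>0$ such that
\[
|\eta(v)|\le C\,e^{C|\tau|^\alpha}\,\|v\|\qquad\text{for all $\tau$ and all } v\in V_\tau .
\]
\end{thm}

A vector $v=\sum v_\tau$ in the globalization is a \textbf{Gevrey vector of order $s$} if $\|v_\tau\|=O(e^{-c|\tau|^{1/s}})$ for some $c>0$. For $s=1$ one obtains the space $V^\omega$ of analytic vectors. Thus theorem \ref{main} says that $\eta$ extends continuously to the Gevrey vectors of every order $1\le s<1/\alpha$. We record two consequences.

\begin{corollary}\label{cor analytic}
For every finite-dimensional representation $\sigma$ of $H$, restriction is a bijection from the continuous $H$-maps $V^\omega\to\sigma$ onto $\Hom_\fh(V,\sigma)$.
\end{corollary}

\begin{corollary}\label{cor whittaker}
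Let $\psi$ be a character of $\fu$ fixed by $\bS$. If the space $\Hom_\fu(V,\psi)$ of generalized Whittaker functionals is finite-dimensional, then all its elements satisfy the estimate of theorem \ref{main}.
\end{corollary}

The proof in \cite{GW} constructs Whittaker functionals by applying differential operators of infinite order to conical vectors. Matumoto \cite{Ma} developed this method further, in particular for minimal parabolic subgroups of groups which are not quasi-split. To our knowledge, no general continuity theorem was available when both $\bS$ and $\psi$ are non-trivial. The difficulty is that the differential equations satisfied by the matrix coefficients of $\eta$ then have singular points on the real manifold $H\bs G$. One has to show that a formal solution at the base point converges, and that it continues across these singular points.

\begin{remark}
For functionals which are invariant under $\fh$, with no twist, continuity on smooth vectors is expected; see \cite{AGKL}. It was proved by Casselman for maximal unipotent subgroups, and in \cite{BaD,BrD} for symmetric subgroups. We do not prove that conjecture here. We also do not determine the best exponent $\alpha$, and we do not treat Fourier--Jacobi models.
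\end{remark}

\subsection{Frobenius reciprocity}
Let $\sigma$ be a finite-dimensional representation of $H$. It need not be algebraic or unitary. Denote by $C^\omega(H\bs G,\sigma)_K$ the $(\fg,K)$-module of right $K$-finite real analytic functions $f:G\to\sigma$ with $f(hg)=\sigma(h)f(g)$. We deduce theorem \ref{main} from the degree zero case of the following result.

\begin{thm}\label{reciprocity}
For every Harish-Chandra module $V$ and every $i\ge0$, evaluation at the identity induces an isomorphism of finite-dimensional spaces
\[
\Ext^i_{\fg,K}\big(V,C^\omega(H\bs G,\sigma)_K\big)\xrightarrow{\ \sim\ }\Ext^i_{\fh,K_H}(V,\sigma).
\]
\end{thm}

This is a twisted, real analytic counterpart of Casselman's comparison theorem for $\fn$-homology (see \cite{HT}). The $D$-modules on spherical spaces which underlie our proof were studied by Li \cite{Li1,Li2} in the regular holonomic case. A twist by $\psi$ makes them irregular, and we make no use of regularity. Our arguments for theorem \ref{reciprocity} depend only on principal symbols, which do not see $\sigma$.

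\subsection{}
The paper is arranged as follows.

\medskip
In section 2, we fix notation and state the results which we quote.

\medskip
In section 3, we prove two statements about nilpotent covectors on $H\bs G$. The second, proposition \ref{transversal}, is the geometric heart of the paper. It says that the tubes around the compact orbit $H\bs HK$ are \textbf{non-characteristic}, whatever their radius.

\medskip
In section 4, we use this to continue solutions from a thin tube to all of $H\bs G$.

\medskip
In section 5, we show that formal solutions converge, adapting an argument of Kashiwara, Kawai and Sj\"ostrand \cite{KKS}.

\medskip
In section 6, we combine the two steps and obtain theorem \ref{reciprocity}.

\medskip
In section 7, we prove theorem \ref{main} and its corollaries.

\medskip
In appendix A, we prove the estimate for holonomic hyperfunctions on a compact group which is used in section 7.

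\section{Conventions and recollections}

\subsection{General conventions}
We realize $\bG$ as a subgroup of $GL_n(\bC)$ stable under complex conjugation and transposition, so that $G=\bG\cap GL_n(\bR)$ and $\theta(g)=(g^T)^{-1}$. Then $\fg=\fk\oplus\fp$ is the decomposition into antisymmetric and symmetric matrices. Real forms carry the subscript $\bR$, and $X^*=\bar X^T$.

We identify $\fg$ with $\fg^*$ by the form $B(X,Y)=\tr(XY)$. Orthogonal complements are taken in $\fg$. In particular, $\fu^\perp=\fq$.

A spherical subgroup has finitely many orbits on the flag variety \cite{Br,Vi}. This applies to $\bS\subset\bL$. It also applies to $\bH\subset\bG$, since the open $\bQ$-orbit on the flag variety of $\bG$ is the product of $\bU$ with the flag variety of $\bL$.

The group $H$ retracts onto $K_H$. So $K_H$ is connected, and every finite-dimensional $(\fh,K_H)$-module integrates to $H$.

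\subsection{Polar coordinates}\label{polar}
Put $Z=H\bs G$ and $\fr=\fl\cap\fp\cap\fs^\perp$. We have
\begin{equation}\label{decomp}
\fg=\fh'\oplus\fr\oplus\fk,\qquad \fh=\fh'\oplus\fk_H,\qquad\text{where } \fh'=\fu\oplus(\fs\cap\fp).
\end{equation}
By the decomposition $G=ULK$ and Mostow's decomposition of $L$ \cite{Mo}, the map $(h,X,k)\mapsto he^Xk$ induces an analytic isomorphism
\[
H\times_{K_H}(\fr_\bR\times K)\xrightarrow{\ \sim\ }G.
\]
Hence the formula
\[
\varphi(He^Xk)=\tfrac12B(X,X)
\]
defines a proper $K$-invariant analytic function on $Z$. For $0<c\le\infty$ we write $Z_c=\{\varphi<c\}$.

The right action of $G$ identifies the complexified cotangent space of $Z$ at $Hg$ with $\Ad(g^{-1})\fh^\perp$. Under this identification,
\begin{equation}\label{dphi}
d\varphi(He^X)=X\qquad(X\in\fr_\bR).
\end{equation}
Indeed, $X$ lies in $\Ad(e^{-X})\fh^\perp$, and both sides vanish on $\fk$. Moreover, for $Y\in\fr_\bR$, both take the value $B(X,Y)$ on the tangent vector $\frac{1-e^{-\ad X}}{\ad X}Y$ of the curve $He^{X+tY}$.

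\subsection{Principal series}\label{principal}
Let $P=MAN$ be a minimal parabolic subgroup of $G$, with $M\subset K$, and let $E$ be a finite-dimensional representation of $P$. Let $I(E)$ be the Harish-Chandra module of $K$-finite functions $\phi:G\to E$ with $\phi(gp)=p^{-1}\phi(g)$. Restriction to $K$ gives
\[
I(E)=(\mO(\bK)\otimes E)^M,
\]
where $\bK$ is the complexification of $K$. We will use three known results.

\begin{enumerate}
\item[(R1)] Every Harish-Chandra module is a quotient of some $I(E)$. This is the dual form of Casselman's subrepresentation theorem \cite[\S4.2]{W}.

\item[(R2)] If $T:I(E)\to C^\infty(G)$ is a $(\fg,K)$-map for the right regular action, then the functional $\phi\mapsto(T\phi)(1)$ extends continuously to $(C^\omega(K)\otimes E)^M$. This is Schmid's theorem that the analytic vectors form the minimal globalization \cite{S,KSd}; see also \cite{GKKS}.

\item[(R3)] If $\|\cdot\|_1$ and $\|\cdot\|_2$ come from Banach globalizations of $V$, there is $C>0$ with $\|v\|_1\le C(1+|\tau|)^C\|v\|_2$ for all $\tau$ and $v\in V_\tau$. This is the Casselman--Wallach theorem \cite{BK}.
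\end{enumerate}

\subsection{Microsupport}\label{micro}
We write $SS(\cdot)\subset T^*Z$ for the microsupport of a complex of sheaves. Let $\mF$ be a bounded complex whose terms are the sheaves of analytic sections of analytic vector bundles on $Z$, and whose differentials are analytic differential operators. The terms have no higher cohomology on open sets \cite{Gr}, so $R\Gamma(\Omega,\mF)=\mF(\Omega)$ for every open $\Omega\subset Z$.

\begin{enumerate}
\item[(M1)] Suppose that the complex of principal symbols, for some assignment of weights to the summands of the terms, is exact outside a closed conic set $\Lambda\subset T^*Z\otimes\bC$. Suppose that $\Lambda$ contains no non-zero purely imaginary covector. Then $SS(\mF)\subset\re\Lambda$.

\item[(M2)] If $d\varphi(z)\notin SS(\mF)$ whenever $\varphi(z)>0$, then $R\Gamma(Z,\mF)\to R\Gamma(Z_c,\mF)$ is an isomorphism for all $c>0$.
\end{enumerate}

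For (M1), note that locally $\mF$ is the restriction to $Z$ of the complex of holomorphic solutions of a complex of coherent $D$-modules on a complexification. The microsupport of the solution complex lies in the characteristic variety \cite[theorem 11.3.3]{KSa}. By hypothesis $Z$ is non-characteristic for it, so \cite[proposition 5.4.13]{KSa} applies. Statement (M2) is the microlocal Morse lemma \cite[corollary 5.4.19]{KSa}, followed by the Mittag-Leffler argument for the exhaustion of $Z$ by the $Z_c$.

\subsection{Koszul complexes}\label{koszul}
Throughout sections 4--6 we fix elements $D_1,\dots,D_r$ of the center of $U(\fg)$, all of the same order $m\ge1$. We require that the common zero set of their principal symbols $F_1,\dots,F_r\in\bC[\fg]^{\bG}$ be the nilpotent cone.

Given a Harish-Chandra module $V$, we can choose the $D_j$ to annihilate $V$. To do so, take generators of the center whose symbols are basic invariants. Each is killed on $V$ by a polynomial of positive degree, and suitable powers of these polynomials have equal orders.

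If the $D_j$ act on a vector space or a complex $C$, we denote by $\Kos(C)$ the Koszul complex $C\otimes\Lambda^\bullet\bC^r$. Its Koszul differential is $d=\sum D_j\varepsilon_j$. Here $\varepsilon_j$ is exterior multiplication by the $j$-th basis vector, and $\iota_j$ will denote the corresponding contraction.

\section{Nilpotent covectors}

\subsection{Instability}
The following consequence of sphericity is known in the theory of spherical varieties. We include a proof.

\begin{lemma}\label{unstable}
Let $\xi\in\fl\cap\fs^\perp$ be nilpotent. Then there is $\lambda\in\fs$ with $\lambda^*=\lambda$ such that $\xi$ is a sum of eigenvectors of $\ad\lambda$ with positive eigenvalues.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the flag variety of $\bL$, and let $\mu:T^*\mathcal B\to\fl$ be the moment map. Its image is the nilpotent cone. The set $\Lambda_\bS=\mu^{-1}(\fs^\perp)$ is the union of the conormal bundles of the finitely many $\bS$-orbits, so it is Lagrangian.

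Let $p$ be an $\bS$-invariant polynomial on $\fl$. The local Hamiltonian flow of $p\circ\mu$ preserves the moment map of $\bS$, hence preserves $\Lambda_\bS$. So the Hamiltonian vector field is tangent to the smooth locus of $\Lambda_\bS$, and therefore $d(p\circ\mu)$ restricts to zero there. Thus $p\circ\mu$ is constant on each irreducible component of $\Lambda_\bS$. Each component meets the zero section, so $p(\xi)=p(0)$.

By the Hilbert--Mumford criterion, a cocharacter $\gamma$ of $\bS$ contracts $\xi$ to $0$. Since $\bS$ is stable under $*$, the group $\bS\cap U(n)$ is maximal compact in it. So $\gamma=s\gamma_0s^{-1}$ with $s\in\bS$ and $d\gamma_0(1)$ Hermitian. Write $s=s_1s_2$, with $s_1\in\bS\cap U(n)$ and $s_2$ in the parabolic subgroup of $\bS$ defined by $\gamma_0$. Then $\Ad(s_2)$ preserves the sum of the positive weight spaces of $\gamma_0$. We may therefore take $\lambda=\Ad(s_1)d\gamma_0(1)$.
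\end{proof}

\subsection{At the base point}

\begin{lemma}\label{base point}
Let $\xi\in\fr$ be nilpotent, and suppose that $B([Y,\xi],\bar\xi)=0$ for all $Y\in\fk_H$. Then $\xi=0$.
\end{lemma}

\begin{proof}
Since $\xi$ is symmetric, $\xi^*=\bar\xi$ and $[\xi,\xi^*]\in\fk$. Thus $[\xi,\xi^*]$ is orthogonal to $\fs\cap\fp$. By assumption it is orthogonal to $\fk_H=\fs\cap\fk$, hence to all of $\fs$. Take $\lambda$ as in lemma \ref{unstable}, and write $\xi=\sum_{a>0}\xi_a$ with $[\lambda,\xi_a]=a\xi_a$. Then
\[
0=B(\lambda,[\xi,\xi^*])=B([\lambda,\xi],\xi^*)=\sum_{a>0}a\tr(\xi_a\xi_a^*),
\]
so $\xi=0$.
\end{proof}

\subsection{Away from the base point}
The next proof rests on a monotonicity property of the kind used by Kempf and Ness \cite{KN}.

\begin{prop}\label{transversal}
Let $X\in\fr_\bR$. Suppose that $X=\re\xi$ for a nilpotent $\xi\in\fp$ with $\Ad(e^X)\xi\in\fh^\perp$. Then $X=0$.
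\end{prop}

\begin{proof}
Step 1: Put $\xi'=\Ad(e^X)\xi$. We have $\xi'\in\fu^\perp=\fq$ and $e^X\in\bL$, so $\xi\in\fq$. As $\theta\xi=-\xi$, it follows that $\xi\in\fq\cap\theta\fq=\fl$. Hence $\xi'$ is a nilpotent element of $\fl\cap\fs^\perp$. Choose $\lambda$ for $\xi'$ as in lemma \ref{unstable}.

Let $a_1>\dots>a_l$ be the eigenvalues of $\lambda$ on $\bC^n$, and let $W_i$ be the sum of the first $i$ eigenspaces. Then $\xi'W_i\subset W_{i-1}$, where $W_0=0$.

\medskip
Step 2: Let $\pi_i(t)$ be the orthogonal projection onto $e^{-tX}W_i$, and set
\[
\beta(t)=a_l\tr X+\sum_{i<l}(a_i-a_{i+1})\tr\big(X\pi_i(t)\big).
\]
Then $\beta(0)=B(X,\lambda)=0$, because $X\in\fs^\perp$. Since $X$ is Hermitian, we have
\[
\dot\pi_i=-(1-\pi_i)X\pi_i-\pi_iX(1-\pi_i).
\]
Therefore, in terms of the Hilbert--Schmidt norm,
\begin{equation}\label{monotone}
\dot\beta=-2\sum_{i<l}(a_i-a_{i+1})\,\|(1-\pi_i)X\pi_i\|^2\le0 .
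\end{equation}

\medskip
Step 3: The nilpotent matrix $\xi$ preserves each $e^{-X}W_i$. So $\tr(\xi\pi_i(1))=0$ for $1\le i\le l$. Taking adjoints gives $\tr(\xi^*\pi_i(1))=0$ as well. Now $X=\frac12(\xi+\xi^*)$, since $\xi$ is symmetric, and $\pi_l=1$. We conclude that $\beta(1)=0$.

By \eqref{monotone}, $\dot\beta$ vanishes on $[0,1]$. In particular $X$ preserves every $W_i$. Then $X\xi'$ maps $W_i$ into $W_{i-1}$, so
\[
0=\tr(X\xi')=\tr(X\xi).
\]
The real part of this equation reads $\tr X^2=0$. Hence $X=0$.
\end{proof}

\section{Continuation of solutions}

Fix finite-dimensional representations $\sigma$ of $H$ and $\tau$ of $K$; in sections 4--6, $\tau$ may be reducible. Let $\mA$ be the sheaf of analytic sections of the homogeneous bundle on $Z$ attached to $\sigma$. The algebra $U(\fg)$ acts on $\mA$ by differential operators. For $0<c\le\infty$ put
\[
A_c(\tau)=\Hom_K(\tau,\mA(Z_c)).
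\]

\begin{prop}\label{continuation}
For every $c>0$, the restriction map $\Kos(A_\infty(\tau))\to\Kos(A_c(\tau))$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Consider the Chevalley--Eilenberg complex of $\fk$ with coefficients in the sheaf $\mA\otimes\tau^*$, and let $\mF$ be its Koszul complex:
\[
\mF=\mA\otimes\tau^*\otimes\Lambda^\bullet\fk^*\otimes\Lambda^\bullet\bC^r .
\]
Give $\fk^*$ the weight $1$ and $\bC^r$ the weight $m$. The symbol complex at a covector $\xi$ is then a direct sum of copies of the Koszul complex on the scalars $B(\xi,Y)$, for $Y$ in a basis of $\fk$, and $F_1(\xi),\dots,F_r(\xi)$. So it is exact outside the set $\Lambda$ whose fiber over $Hg$ is
\[
\{\xi\in\fp\cap\Ad(g^{-1})\fh^\perp\ |\ \xi\text{ is nilpotent}\}.
\]
A real symmetric nilpotent matrix is zero. Hence $\Lambda$ contains no non-zero purely imaginary covector, and (M1) gives $SS(\mF)\subset\re\Lambda$.

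By \eqref{dphi} and proposition \ref{transversal}, $d\varphi(He^X)\notin\re\Lambda$ for non-zero $X\in\fr_\bR$. Both $\varphi$ and $\Lambda$ are $K$-invariant, so $d\varphi$ avoids $SS(\mF)$ wherever $\varphi>0$. By (M2), the map $\mF(Z)\to\mF(Z_c)$ is a quasi-isomorphism.

Finally, $\Kos(A_c(\tau))$ is a retract of $\mF(Z_c)$, compatibly with restriction. It embeds as the $K$-invariants in $\Lambda^0\fk^*$-degree. The retraction projects to that degree and then averages over $K$. A retract of a quasi-isomorphism is a quasi-isomorphism.
\end{proof}

\section{Convergence of formal solutions}

\subsection{Radial parts}\label{radial}
An element of $A_c(\tau)$ is a $\Hom(\tau,\sigma)$-valued analytic function $\tilde f$, on the preimage of $Z_c$ in $G$, which satisfies $\tilde f(hgk)=\sigma(h)\tilde f(g)\tau(k)$. By \S\ref{polar}, it amounts to the $K_H$-equivariant analytic function $f(X)=\tilde f(e^X)$ on a ball in $\fr_\bR$. Thus
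\[
A_0(\tau):=\varinjlim_{c\to0}A_c(\tau)
\]
is the space of equivariant convergent power series on $\fr$ with values in $\Hom(\tau,\sigma)$. Let $\hat A(\tau)$ be the space of equivariant formal power series.

By \eqref{decomp}, the map $(Y,X,k)\mapsto e^Ye^Xk$ from $\fh'_\bR\times\fr_\bR\times K$ to $G$ is an analytic isomorphism near $(0,0,1)$. For any germ $f$ at $0\in\fr_\bR$, equivariant or not, we may therefore set
\[
\tilde f(e^Ye^Xk)=\sigma(e^Y)f(X)\tau(k),\qquad(\tilde D_jf)(X)=(D_j\tilde f)(e^X).
\]
Then $\tilde D_j$ is a matrix differential operator of order at most $m$ with convergent coefficients, and it agrees with $D_j$ on $A_0(\tau)$. We let $D_j$ act on $\hat A(\tau)$ by $\tilde D_j$. These operators commute, since $A_0(\tau)$ is dense in $\hat A(\tau)$ for the adic topology.

Choose orthonormal coordinates $x_1,\dots,x_N$ on $\fr_\bR$. The space $\fr$ is orthogonal to $\fh'\oplus\fk$, so the symbol of order $m$ of $\tilde D_j$ at the origin is the scalar $F_j|_\fr$. In other words,
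\begin{equation}\label{leading}
\tilde D_j=F_j(\partial)+(\text{terms which lower the degree by at most }m-1).
\end{equation}

The goal of this section is the following statement.

\begin{prop}\label{convergence}
The map $\Kos(A_0(\tau))\to\Kos(\hat A(\tau))$ is a quasi-isomorphism, and both complexes have finite-dimensional cohomology.
\end{prop}

This is clear for $N=0$, so we assume $N\ge1$. The method is that of \cite{KKS}. Here their ellipticity condition holds only on equivariant series, so we give the details.

\subsection{An estimate for homogeneous polynomials}
Fix a Hermitian norm on $\Hom(\tau,\sigma)$, and equip polynomials with the Fock norm
\[
\|f\|^2=\pi^{-N}\int_{\bC^N}|f(z)|^2e^{-|z|^2}dz .
\]
The operator $\partial_i$ is adjoint to $x_i$. For $f$ homogeneous of degree $k$, we have
\begin{equation}\label{fock}
\|x_if\|\le\sqrt{k+1}\,\|f\|,\qquad\|\partial_if\|\le\sqrt k\,\|f\| .
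\end{equation}
Let $\bar F_j$ be the polynomial on $\fr$ whose coefficients are conjugate to those of $F_j|_\fr$. It is $K_H$-invariant. Put $T=\sum_j\bar F_j(x)F_j(\partial)$.

\begin{lemma}\label{coercive}
There is $c>0$ such that $\langle Tf,f\rangle\ge ck^m\|f\|^2$ for all large $k$ and all equivariant polynomials $f$ which are homogeneous of degree $k$.
\end{lemma}

\begin{proof}
For $f\ne0$, let $\nu_f$ be the probability measure on the unit sphere of $\bC^N$ with density proportional to $|f|^2$. Let $a,b$ be multi-indices with $|a|=|b|=l$. Integration in polar coordinates gives
\[
\langle\partial^bx^af,f\rangle=\langle x^af,x^bf\rangle=(k+N)\cdots(k+N+l-1)\,\|f\|^2\int z^a\bar z^b\,d\nu_f .
\]
The difference $\partial^bx^a-x^a\partial^b$ is a combination of operators $x^{a'}\partial^{b'}$ with $|a'|=|b'|<l$. Using \eqref{fock}, we obtain, uniformly in $f$,
\begin{equation}\label{symbol}
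\langle x^a\partial^bf,f\rangle=k^l\|f\|^2\Big(\int z^a\bar z^b\,d\nu_f+O(k^{-1})\Big).
\end{equation}

Let $Y$ run over a basis of $\fk_{H,\bR}$, and let $L_Y$ be the derivative along the vector field $x\mapsto[Y,x]$. Put
\[
u_1(z)=\sum_j|F_j(\bar z)|^2,\qquad u_2(z)=\sum_Y|B([Y,z],\bar z)|^2 .
\]
Applying \eqref{symbol} to $T$ and to $\sum L_Y^*L_Y$, we find
\begin{align*}
\langle Tf,f\rangle&=k^m\|f\|^2\Big(\int u_1\,d\nu_f+O(k^{-1})\Big),\\
\sum_Y\|L_Yf\|^2&=k^2\|f\|^2\Big(\int u_2\,d\nu_f+O(k^{-1})\Big).
\end{align*}
On equivariant functions, $L_Y$ acts by a fixed endomorphism of $\Hom(\tau,\sigma)$. The second line therefore gives $\int u_2\,d\nu_f=O(k^{-1})$.

If $u_1(z)=0$, then $\bar z$, and with it $z$, is nilpotent. So by lemma \ref{base point} the function $u_1+u_2$ has no zero on the sphere, and hence has a positive minimum there. The lemma follows.
\end{proof}

\subsection{Proof of proposition \ref{convergence}}
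Write $\hat C=\Kos(\hat A(\tau))$ and $C_0=\Kos(A_0(\tau))$. The operator $\delta=\sum\bar F_j\iota_j$ acts on both. So does the null-homotopic chain map
\[
\Delta=d\delta+\delta d=\sum_j\bar F_j\tilde D_j+\sum_{i,j}[\tilde D_i,\bar F_j]\,\varepsilon_i\iota_j .
\]
By \eqref{leading}, $\Delta=\sum_{l\ge0}\Delta_l$, where $\Delta_l$ raises the polynomial degree by $l$, and
\[
\Delta_0=T+\sum_{i,j}[F_i(\partial),\bar F_j(x)]\,\varepsilon_i\iota_j .
\]
In degree $k$, the last sum has norm $O(k^{m-1})$.

For $f$ homogeneous of degree $k$, put $[f]=\|f\|/\sqrt{k!}$. A series $\sum f_k$ converges near $0$ if and only if $[f_k]$ grows at most exponentially. By \eqref{fock}, $[x_if]\le[f]$ and $[\partial_if]\le k[f]$. Since $\Delta$ has order at most $m$ and convergent coefficients, there are $C,R>0$ with
\[
[\Delta_lf]\le CR^l(k+1)^m[f]\qquad\text{for all }k,l .
\]
By lemma \ref{coercive}, there are $c'>0$ and $k_0\ge1$ such that $[\Delta_0f]\ge c'k^m[f]$ for equivariant $f$ of degree $k\ge k_0$. In particular $\Delta_0$ is bijective in these degrees. So $\Delta$ is bijective on the subspace $\hat C^{\ge k_0}$ of series which vanish to order at least $k_0$.

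Suppose that $\Delta f=g$ with $f,g\in\hat C^{\ge k_0}$. Comparing the terms of degree $k$ gives
\[
c'[f_k]\le[g_k]+C\sum_{l\ge1}R^l[f_{k-l}] .
\]
Assume that $g$ converges. Choose $\rho$ so large that $[g_k]\le\frac12c'\rho^k$ for all $k\ge k_0$ and $C\sum_{l\ge1}(R/\rho)^l\le\frac12c'$. By induction $[f_k]\le\rho^k$, so $f$ converges.

It follows that $\Delta$ is bijective on
\[
\hat C/C_0=\hat C^{\ge k_0}/(C_0\cap\hat C^{\ge k_0}).
\]
A complex with a null-homotopic automorphism is acyclic. This proves the first assertion.

The subspace $\hat C^{\ge k_0}$ has finite codimension, and $\Delta$ is bijective on it. Hence for large $q$ we have $\hat C=\ker\Delta^q\oplus\operatorname{im}\Delta^q$, the first summand is finite-dimensional, and $\Delta$ is bijective on the second. Both summands are subcomplexes, and the second is acyclic. This proves the second assertion. \qed

\section{The reciprocity theorem}

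For a finite-dimensional representation $\tau$ of $K$, let $P_\tau=U(\fg)\otimes_{U(\fk)}\tau$. This is a projective $(\fg,K)$-module, and
\[
\Hom_{\fg,K}\big(P_\tau,C^\omega(H\bs G,\sigma)_K\big)=A_\infty(\tau).
\]

\begin{lemma}\label{taylor}
The module $P_\tau$ is projective over $(\fh,K_H)$. There is an isomorphism
\[
\Hom_{\fh,K_H}(P_\tau,\sigma)\cong\hat A(\tau)
\]
which commutes with the $D_j$, and under which evaluation at the identity becomes the Taylor expansion $A_\infty(\tau)\to\hat A(\tau)$.
\end{lemma}

\begin{proof}
By \eqref{decomp} and the PBW theorem, symmetrization gives an isomorphism of $(\fh,K_H)$-modules
\[
U(\fh)\otimes_{U(\fk_H)}(\operatorname{Sym}\fr\otimes\tau)\cong P_\tau .
\]
This proves projectivity. It also shows that the map $\eta\mapsto\sum_k\frac1{k!}\eta(X^k\otimes\cdot)$, where $X\in\fr$, is a bijection onto $\hat A(\tau)$.

A germ $\tilde f\in A_0(\tau)$ defines the functional $u\otimes v\mapsto(u\tilde f)(1)v$, whose series is the Taylor series of $\tilde f(e^X)$. So the bijection commutes with $D_j$ on convergent series. Both actions of $D_j$ are continuous for the adic topology, so they agree on all of $\hat A(\tau)$.
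\end{proof}

\begin{proof}[Proof of theorem \ref{reciprocity}]
Choose the $D_j$ to annihilate $V$. Since $U(\fg)$ is Noetherian, $V$ has a resolution $P_\bullet$ by modules of the form $P_\tau$. By lemma \ref{taylor}, the map in the theorem is induced by
\[
C_1:=\Hom_{\fg,K}\big(P_\bullet,C^\omega(H\bs G,\sigma)_K\big)\longrightarrow C_2:=\Hom_{\fh,K_H}(P_\bullet,\sigma).
\]
Let $C_3$ be the cone of this map.

Passing to the limit $c\to0$ in proposition \ref{continuation}, and then using proposition \ref{convergence}, we see that for every $\tau$ the map
\[
\Kos(A_\infty(\tau))\to\Kos(\hat A(\tau))
\]
is a quasi-isomorphism of complexes with finite-dimensional cohomology. Consequently $\Kos(C_3)$ is acyclic, and $\Kos(C_2)$ has finite-dimensional cohomology in each degree.

The action of $D_j$ on $P_\bullet$ lifts the zero endomorphism of $V$, so it is null-homotopic. The homotopy is $\fg$-linear, and thus commutes with all the $D_i$. Forming the Koszul complex one variable at a time, we obtain isomorphisms of graded vector spaces
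\[
H^\bullet(\Kos(C_a))\cong H^\bullet(C_a)\otimes\Lambda^\bullet\bC^r\qquad(a=2,3).
\]
So $C_3$ is acyclic, and each $H^i(C_2)$ is finite-dimensional.
\end{proof}

\section{Gevrey continuity}

In this section we prove theorem \ref{main}. By (R1), the essential case is that of a principal series, where a functional becomes a finite collection of functionals on $\mO(\bK)$.

\subsection{Holonomicity}
The ring $D(\bK)$ of algebraic differential operators acts on $\mO(\bK)^*$ from the right. We call an element of $\mO(\bK)^*$ \emph{holonomic} if it generates a holonomic module.

Let $\eta:I(E)\to\sigma$ be an $(\fh,K_H)$-map. Compose it with the averaging projection $\mO(\bK)\otimes E\to I(E)$, and call the result $\tilde\eta$. In bases of $E$ and $\sigma$, the map $\tilde\eta$ is a matrix with entries in $\mO(\bK)^*$.

\begin{lemma}\label{holonomic}
The entries of $\tilde\eta$ are holonomic.
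\end{lemma}

\begin{proof}
For $Y\in\fg$ and $k\in\bK$, write $\Ad(k^{-1})Y=\kappa(k,Y)+\nu(k,Y)$ according to the decomposition $\fg=\fk\oplus(\fa\oplus\fn)$. Then $Y$ acts on $I(E)$ by
\[
(Y\phi)(k)=-(R_{\kappa(k,Y)}\phi)(k)+\nu(k,Y)\phi(k),
\]
where $R$ denotes the right derivative. The same formula defines an algebraic differential operator $\tilde Y$ on $\mO(\bK)\otimes E$, which commutes with $M$. Therefore
\[
\tilde\eta\circ\tilde Y=\sigma(Y)\circ\tilde\eta\quad(Y\in\fh),\qquad\tilde\eta\circ(R_W\otimes1+1\otimes W)=0\quad(W\in\fm).
\]

Filter the module generated by the entries of $\tilde\eta$ by placing these entries in degree zero. The equations show that the associated graded module is killed by the symbols of the vector fields $R_{\kappa(\cdot,Y)}$, $Y\in\fh$, and $R_W$, $W\in\fm$.

The map $\bK\to\bG/\bP$ is smooth. At each point of $\bK$, these vector fields span the tangent space to the preimage of an $\bH$-orbit. There are finitely many such orbits. So the characteristic variety lies in a finite union of conormal bundles, and the module is holonomic.
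\end{proof}

\subsection{Proof of theorem \ref{main}}
Let $\eta$ be an $\fh$-finite functional on $V$. The subspace $\{v\ |\ \eta(U(\fh)v)=0\}$ is an $\fh$-submodule of finite codimension. It is $K_H$-stable, because $K_H$ is connected. The quotient is thus a finite-dimensional representation $\sigma$ of $H$, and it is enough to prove the estimate for $(\fh,K_H)$-maps $V\to\sigma$.

By (R1), write $V$ as a quotient of $I(E)$. By (R3), we may use on $V$ the quotient of the $L^2(K)$-norm. Every vector of $V_\tau$ lifts to a vector of $I(E)_\tau$ of the same norm. So we may assume that $V=I(E)$.

By theorem \ref{reciprocity} for $i=0$, our map has the form $\phi\mapsto(T\phi)(1)$ for a $(\fg,K)$-map $T:I(E)\to C^\omega(G)\otimes\sigma$. By (R2), the entries of $\tilde\eta$ extend continuously to $C^\omega(K)$. They are holonomic by lemma \ref{holonomic}. Proposition \ref{appendix} now gives $0<\alpha<1$ and $C>0$ such that each entry $\omega$ satisfies
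\[
|\omega(p)|\le Ce^{Cd^\alpha}\|p\|_{L^2(K)}
\]
for all polynomial functions $p$ on $K$ of degree at most $d$.

It remains to note that the matrix coefficients of an irreducible representation $\tau$ have degree $O(1+|\tau|)$. If $K$ is connected, this holds because the monoid of dominant weights is finitely generated. In general, one applies this to each component of $K$ by translation, and multiplies by the characteristic functions of the components, which are fixed polynomials. \qed

\subsection{Proofs of the corollaries}
For corollary \ref{cor analytic}, restriction is injective because $V$ is dense in $V^\omega$. Conversely, an $\fh$-map $V\to\sigma$ extends continuously to $V^\omega$ by theorem \ref{main}. The extension is $\fh$-equivariant by density, and so $H$-equivariant since $H$ is connected.

For corollary \ref{cor whittaker}, observe that $\Hom_\fu(V,\psi)$ is an $\fh$-submodule of $V^*$, because $\bS$ normalizes $\fu$ and fixes $\psi$. If it is finite-dimensional, its elements are $\fh$-finite. \qed

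\appendix

\section{Holonomic hyperfunctions on a compact group}

\subsection{Statement}
Let $K\subset O(n)$ be a closed subgroup, with complexification $\bK\subset O_n(\bC)$. A function on $K$ has \emph{degree at most $d$} if it is the restriction of a polynomial of degree at most $d$ in the matrix entries.

\begin{prop}\label{appendix}
Suppose that $\omega\in\mO(\bK)^*$ is holonomic and extends continuously to $C^\omega(K)$. Then there are $0<\alpha<1$ and $C>0$ such that
\[
|\omega(p)|\le Ce^{Cd^\alpha}\|p\|_{L^2(K)}
\]
for all $d\ge1$ and all $p$ of degree at most $d$.
\end{prop}

That hyperfunction solutions of holonomic systems are ultradistributions is a familiar principle; see \cite{Kom} for ordinary differential equations and \cite{Ho} for systems. We give a direct proof of the form we need, by reduction to a single ordinary differential equation.

Replacing $n$ by $n+1$, we may assume that one matrix entry is identically $1$ on $K$. A function of degree at most $d$ is then the restriction of a homogeneous polynomial of degree $d$.

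\subsection{The moments}
Equip $\operatorname{Mat}_n(\bC)$ and its tensor powers with the Hilbert--Schmidt norm. Let $\bar\omega$ be the complex conjugate of $\omega$, which is also holonomic. Put $b(x,y)=\frac1n\tr(xy^T)$, and
\[
a_d=n^{-d}\,\|\omega(x^{\otimes d})\|^2=(\omega\otimes\bar\omega)(b^d),\qquad\Phi(z)=\sum_{d\ge0}a_dz^d .
\]

\begin{lemma}\label{moments}
There are $0<\gamma<1$ and $C>0$ such that $a_d\le Ce^{Cd^\gamma}$ for all $d$.
\end{lemma}

\begin{proof}
Step 1: For $\epsilon>0$, the set of $x\in\bK$ with $\|x\|^2<n(1+\epsilon)$ is a complex neighborhood of $K$. By continuity, $\omega$ is bounded by a multiple of the supremum norm on this set. So $a_d\le C_\epsilon(1+\epsilon)^d$, and $\Phi$ converges for $|z|<1$.

\medskip
Step 2: We show that $\Phi$ satisfies a non-zero linear differential equation over $\bC(z)$, by the usual holonomic argument (compare \cite{Z}). Let $\mathbf X=\bK\times\bK$, and let $\mathcal N\subset\mO(\mathbf X)^*$ be the holonomic right $D(\mathbf X)$-module generated by $\omega\otimes\bar\omega$. Over the field $\bC(z)$, the localization
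\[
\mathcal M=\big(\bC(z)\otimes\mO(\mathbf X)\big)\big[(1-zb)^{-1}\big]
\]
is a holonomic left module. Tensor products and direct images preserve holonomicity \cite{Bo}, and $\mathbf X$ is smooth and affine. Hence $\mathcal N\otimes_{D(\mathbf X)}\mathcal M$ is finite-dimensional over $\bC(z)$.

Expanding the elements of $\mathcal M$ in $\mO(\mathbf X)((z))$ and applying functionals coefficientwise gives a $\bC(z)$-linear map
\[
\mathcal N\otimes_{D(\mathbf X)}\mathcal M\to\bC((z)).
\]
It sends $(\omega\otimes\bar\omega)\otimes\partial_z^j(1-zb)^{-1}$ to $\Phi^{(j)}$. So the derivatives of $\Phi$ are linearly dependent over $\bC(z)$.

\medskip
Step 3: Write this equation as a first order system. On some interval $[z_0,1)$, its matrix is continuous and is $O((1-z)^{-l-1})$ for some $l\ge1$. By Gronwall's inequality, $\Phi(z)\le C\exp(C(1-z)^{-l})$ there. Since all the coefficients are non-negative, $a_d\le z^{-d}\Phi(z)$. For large $d$, take $1-z=d^{-1/(l+1)}$. This gives the lemma with $\gamma=l/(l+1)$.
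\end{proof}

Let $\Sigma$ be the sphere $\{\|x\|^2=n\}$ in $\operatorname{Mat}_n(\bC)$. A homogeneous polynomial $\mathcal P$ of degree $d$ is the pairing of $x^{\otimes d}$ with a symmetric tensor. The squared norm of that tensor is $\binom{d+n^2-1}{d}$ times the mean of $|\mathcal P|^2$ over the unit sphere. The Cauchy--Schwarz inequality and lemma \ref{moments} therefore give, after enlarging $C$,
\begin{equation}\label{sphere}
|\omega(\mathcal P)|\le\binom{d+n^2-1}{d}^{1/2}a_d^{1/2}\,\sup_\Sigma|\mathcal P|\le Ce^{Cd^\gamma}\sup_\Sigma|\mathcal P| .
\end{equation}

\subsection{Proof of proposition \ref{appendix}}
Let $p$ have degree at most $d$. We will extend it to a polynomial which is not too large on $\Sigma$.

We have $p(k)=\sum_\tau\dim\tau\cdot\tr(\hat p(\tau)\tau(k))$, where $\tau$ runs over the irreducible representations occurring in $(\bC^n)^{\otimes d}$. Choose one copy of each $\tau$ in this tensor power. Let $A$ be the operator equal to $\dim\tau\cdot\hat p(\tau)$ on the chosen copies, and to $0$ on their orthogonal complement. Then $\mathcal P(x)=\tr(Ax^{\otimes d})$ restricts to $p$. By the Plancherel formula, the trace norm of $A$ satisfies
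\[
\|A\|_1\le\sum_\tau(\dim\tau)^{3/2}\|\hat p(\tau)\|\le\Big(\sum_\tau(\dim\tau)^2\Big)^{1/2}\|p\|_{L^2}\le(d+1)^{n^2/2}\|p\|_{L^2}.
\]
For the last step, note that $\sum(\dim\tau)^2$ is the dimension of the space of functions of degree at most $d$.

Let $x\in\Sigma$ have singular values $s_1\ge\dots\ge s_n$, and put $t=s_1-1\ge0$. Then
\[
|\mathcal P(x)|\le\|A\|_1s_1^d\le\|A\|_1e^{dt}.
\]
From $\sum s_i^2=n$ and the inequality $\log s^2-s^2+1\le-(s-1)^2$, we also get $|\det x|^2\le e^{-t^2}$. So for every integer $j\ge1$,
\[
\sup_\Sigma\big|\mathcal P\cdot{\det}^{2j}\big|\le\|A\|_1\sup_{t\ge0}e^{dt-jt^2}=\|A\|_1e^{d^2/4j}.
\]

The polynomial $\mathcal P\cdot\det^{2j}$ is homogeneous of degree $d+2nj$. It still restricts to $p$, because $\det^2=1$ on $K$. By \eqref{sphere},
\[
|\omega(p)|\le C(d+1)^{n^2/2}\exp\Big(C(d+2nj)^\gamma+\frac{d^2}{4j}\Big)\|p\|_{L^2}.
\]
Taking $j=\lceil d^{2/(1+\gamma)}\rceil$ proves the proposition, with $\alpha=2\gamma/(1+\gamma)<1$. \qed

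\end{document}
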